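\documentclass[11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\newtheorem*{thmagain}{Theorem \ref{thm:main}}
\newtheorem*{thmprimed}{Theorem \ref{thm:main}$'$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tiling with arbitrary tiles, by way of dominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Gruslys, Leader and Tan proved that every finite non-empty set
    $T \subset \Z^n$ tiles $\Z^d$ for some $d$. We give a short, self-contained
    proof, which reduces the problem to covering a mutilated chessboard with
    dominoes. The proof also bounds $d$ in terms of $n$ and $|T|$ alone, as
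    conjectured by the same authors.
\end{abstract}

\section{Introduction}

A \emph{tile} is a finite non-empty set $T \subset \Z^n$, and it \emph{tiles}
$\Z^d$ if $\Z^d$ has a partition into sets isometric to $T$. Extra dimensions
can help. For example, $\mathtt{XX.XX} = \{1,2,4,5\}$ cannot tile $\Z$, because
no second copy can fill its gap, and yet it tiles $\Z^2$ (see \cite{GLTan}).
Chalcraft conjectured that enough extra dimensions always suffice, and this was
proved by Gruslys, Leader and Tan \cite{GLTan}.

\begin{thm} \label{thm:main}
    For every tile $T \subset \Z^n$ there is a $d$ such that $T$ tiles $\Z^d$.
\end{thm}

Our purpose is to give a simpler proof. It rests on one observation. The union
of two sets $A$ and $B$ consists of three parts, $A \sm B$, $A \cap B$ and
$B \sm A$, so $(A \cup B)^m$ is a $3 \times \dotsb \times 3$ chessboard whose
cells are boxes. On this board, every domino can be tiled by $A$ or by $B$. A
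black cell and a white cell cancel each other, and this allows us to work with
tiles of \emph{negative} multiplicity. Tilings with negative multiplicities are
easy to find.

The dimension that we obtain depends only on $n$ and $|T|$. This confirms a
conjecture from \cite[Section~4]{GLTan}, stated there for $n=1$. The conjecture
is recorded as open in \cite{Metrebian, Cambie}, and we know of no earlier
proof.

Section~\ref{sec:two} treats the union of two sets and contains the main idea.
Section~\ref{sec:general} deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusion} records the bound on $d$ and some questions. No
outside result is used in the proof.

We close the introduction with an account of earlier work. The proof in
\cite{GLTan} passes to a discrete torus and repeatedly replaces a tile by the
union of two of its translates. Gruslys, Leader and Tomon \cite{GLTomon} recast
that argument as a theorem on partitions of product sets; theirs is the closest
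work to ours. We follow the outline of these two papers. From \cite{GLTan} we
take the strategy of merging two sets in a high power, the use of `corner'
boxes, the congruence in Proposition~\ref{prop:congruence}, and the greedy
separation of overlapping translates. From \cite{GLTomon} we take the setting
of abstract product sets and the substitution step in the proof of
Lemma~\ref{lem:power}.

In both papers the hard part is the merging step
(\cite[Section~3.2]{GLTan} and \cite[Lemma~6]{GLTomon}). It is proved there by
several inductions that move holes from corner to corner, together with an
auxiliary partition that changes the number of holes; in \cite{GLTomon} this
takes five propositions and a corollary. What is new here is the replacement of
all this by Proposition~\ref{prop:dominoes}, a statement about dominoes. It is
proved by cutting up a Hamilton path, which is Gomory's classical argument for
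the chessboard with two squares removed (see \cite{Honsberger}). We also have no
need for the torus, or for lifting tilings from it.

Tilings with signed multiplicities are a standard notion; see, for example,
Conway and Lagarias \cite{ConwayLagarias}. For particular tiles very small
dimensions are known to be enough: extending work of Metrebian
\cite{Metrebian}, Cambie \cite{Cambie} showed that an interval with one point
removed always tiles $\Z^3$.

\section{Tiling the union of two sets}
\label{sec:two}

\subsection{Overview}

Let $S$ be any set, finite or infinite. A \emph{copy} of a set $A \subset S$ in
$S^d$ is a product of $d$ factors, one of which is $A$ and the rest of which are
singletons. Given a family $\F$ of subsets of $S$, we call $X \subset S^d$
\emph{$\F$-tilable} if it is a disjoint union (possibly empty) of copies of
members of $\F$. This property is preserved by disjoint unions and by permuting
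coordinates. Also, if $X$ is $\F$-tilable then so is $X \times Y$ for every
$Y \subset S^{e}$, as it is the disjoint union of the sets $X \times \{y\}$.

A \emph{signed partition} of $S$ is a finite list $P_1, \dotsc, P_m$ of subsets
of $S$, with signs $\eps_1, \dotsc, \eps_m \in \{1,-1\}$, such that
\[
    \sum_{i \,:\, s \in P_i} \eps_i = 1 \qquad \text{for every } s \in S.
\]
In particular, the sets $P_i$ cover $S$. This section is devoted to the
following lemma.

\begin{lem} \label{lem:union}
    Let $P_1, \dotsc, P_m$ be a signed partition of $S$, and let
    $A, B \subset S$. Then $S \times (A \cup B)^m$ is
    $\{A, B, P_1, \dotsc, P_m\}$-tilable.
\end{lem}

We will view $(A \cup B)^m$ as a board, and give each $P_i$ a cell of its own,
coloured according to the sign $\eps_i$. After laying $P_i$ along the first
coordinate in its cell, we will finish each slice with dominoes.

\subsection{Tiling a board with some cells removed}

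The elements of $\{0,1,2\}^m$ are called \emph{cells}. Two cells are
\emph{adjacent} if they differ in just one coordinate, and there by $1$. A
\emph{domino} is a pair of adjacent cells. Write $e_1, \dotsc, e_m$ for the
standard basis vectors. Given signs $\eps_1, \dotsc, \eps_m$, define distinct
cells $c_1, \dotsc, c_m$ by
\[
    c_i =
    \begin{cases}
        2e_i & \text{if } \eps_i = 1, \\
        e_i  & \text{if } \eps_i = -1.
    \end{cases}
\]

\begin{prop} \label{prop:dominoes}
    If $I \subset \{1, \dotsc, m\}$ satisfies $\sum_{i \in I} \eps_i = 1$, then
    $\{0,1,2\}^m \sm \{c_i : i \in I\}$ can be partitioned into dominoes.
\end{prop}

\begin{proof}[Proof (see Figure~\ref{fig:path})]
    Permuting the coordinates, and the indices $i$ with them, we may assume that
    the signs $\eps_i$ for $i \in I$, read in increasing order of $i$, are
    $+,-,+,\dotsc,-,+$.

    Number the cells $1, \dotsc, 3^m$ along the usual back-and-forth path from
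    the origin. That is, the path through $\{0,1,2\}$ is $0,1,2$, and the path
    through $\{0,1,2\}^i$ follows the path through $\{0,1,2\}^{i-1}$ forwards
    with last coordinate $0$, then backwards with last coordinate $1$, and then
    forwards with last coordinate $2$. Consecutive cells are adjacent. The
    backward pass ends at $e_i$ and the next pass starts at $2e_i$, so these
    two cells have numbers $2 \cdot 3^{i-1}$ and $2 \cdot 3^{i-1} + 1$
    respectively.

    Hence the removed cells occur along the path in increasing order of $i$,
    and their numbers are odd, even, odd, \dots, even, odd. As $1$ and $3^m$
    are odd too, every remaining stretch of the path has an even number of
    cells. Cut each stretch into dominoes.
\end{proof}

\begin{figure}[H]
    \centering
    \renewcommand{\arraystretch}{1.4}
    $
    \begin{array}{|c|c|c|}
        \hline 7 & 8 & 9 \\
        \hline \mathbf{[6]} & 5 & 4 \\
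        \hline 1 & \;2\; & \mathbf{[3]} \\ \hline
    \end{array}
    \qquad
    \begin{array}{|c|c|c|}
        \hline 12 & 11 & 10 \\
        \hline 13 & 14 & 15 \\
        \hline 18 & 17 & 16 \\ \hline
    \end{array}
    \qquad
    \begin{array}{|c|c|c|}
        \hline 25 & 26 & 27 \\
        \hline 24 & 23 & 22 \\
        \hline \mathbf{[19]} & 20 & 21 \\ \hline
    \end{array}
    $
    \caption{The path through the three layers of $\{0,1,2\}^3$. Removing the
    bracketed cells $2e_1$, $e_2$ and $2e_3$ leaves stretches of $2$, $2$, $12$
    and $8$ cells.}
    \label{fig:path}
\end{figure}

\subsection{Using the first coordinate to remove the right cells}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
    Put $U_0 = A \sm B$, $U_1 = A \cap B$ and $U_2 = B \sm A$. The boxes
    \[
        U(v) = U_{v_1} \times \dotsb \times U_{v_m},
        \qquad v \in \{0,1,2\}^m,
    \]
    some of which may be empty, partition $(A \cup B)^m$. If $\{v,w\}$ is a
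    domino, then $U(v) \cup U(w)$ is a product in which one factor is
    $U_0 \cup U_1 = A$ or $U_1 \cup U_2 = B$. So $U(v) \cup U(w)$ is
    $\{A,B\}$-tilable.

    The sets $P_i \times U(c_i)$, for $1 \le i \le m$, are pairwise disjoint,
    and the $i$-th of them is $\{P_i\}$-tilable. Remove them from
    $S \times (A \cup B)^m$. Now fix $s \in S$ and let $I = \{i : s \in P_i\}$.
    What remains of the slice $\{s\} \times (A \cup B)^m$ is the union of the
    sets $\{s\} \times U(v)$ with $v \notin \{c_i : i \in I\}$. Since
    $\sum_{i \in I} \eps_i = 1$, Proposition~\ref{prop:dominoes} splits these
    cells $v$ into dominoes. So what remains of each slice is
    $\{A,B\}$-tilable.
\end{proof}

\section{The general case}
\label{sec:general}

\subsection{A summary of the proof}

Lemma~\ref{lem:union} lets us treat the union of two available tiles as a new
tile, at the cost of more dimensions. Starting from the members of a signed
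partition of $S$, repeated unions lead to $S$ itself. In
Section~\ref{subsec:power} we use this to turn a signed partition of $S$ into a
true partition of a power of $S$. In Section~\ref{subsec:signed} we build a
signed partition of $\Z^{2n}$ out of copies of $T$. The two statements are
combined in Section~\ref{subsec:proof}.

\subsection{From signed partitions to partitions}
\label{subsec:power}

\begin{lem} \label{lem:power}
    If $P_1, \dotsc, P_m$ is a signed partition of $S$, then $S^d$ is
    $\{P_1, \dotsc, P_m\}$-tilable for some $d \ge 1$.
\end{lem}

\begin{proof}
    Let $\F_j$ be the family of all sets $P_a \cup P_{a+1} \cup \dotsb \cup P_b$
    with $0 \le b-a < 2^j$. Then $\F_0 = \{P_1, \dotsc, P_m\} \subset \F_j$ and
    $|\F_j| \le m^2$. For $r = \lceil \log_2 m \rceil$ we have $S \in \F_r$, so
    $S^1$ is $\F_r$-tilable. It is therefore enough to show that if $S^p$ is
    $\F_{j+1}$-tilable, then $S^{1+Np}$ is $\F_j$-tilable, where $N = m^3$.

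    Tiling each of the $N$ factors $S^p$ partitions
    $S^{1+Np} = S \times (S^p)^N$ into sets
    \[
        S \times Z_1 \times \dotsb \times Z_N,
    \]
    where each $Z_i$ is a copy of a member of $\F_{j+1}$. Consider one such set.
    By the pigeonhole principle, some $m$ of the $Z_i$ are copies of the same
    $U \in \F_{j+1}$. So, after a permutation of coordinates, our set has the
    form $S \times U^m \times Y$. But $U = A \cup B$ for some $A, B \in \F_j$
    (possibly equal), and so this set is $\F_j$-tilable by
    Lemma~\ref{lem:union}.
\end{proof}

\subsection{Finding a signed partition}
\label{subsec:signed}

Fix a tile $T \subset \Z^n$ of size $t \ge 2$.

\begin{lem} \label{lem:signed}
    The set $\Z^n \times \Z^n$ has a signed partition $P_1, \dotsc, P_{2t^3}$ in
    which each $P_i$ is a disjoint union of translates of $T \times \{0\}$ or
    of $\{0\} \times T$.
\end{lem}

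We first cover $\Z^n$ correctly modulo $t$, as in \cite[Section~3.3]{GLTan}.

\begin{prop} \label{prop:congruence}
    Some function $g : \Z^n \to \{0, \dotsc, t-1\}$ satisfies
    \[
        \sum_{u \in T} g(x-u) \equiv 1 \pmod{t}
        \qquad \text{for every } x \in \Z^n.
    \]
\end{prop}

\begin{proof}
    Choose a homomorphism $\phi : \Z^n \to \Z$ that is injective on $T$, for
    instance $\phi(x) = \sum_i K^{i-1} x_i$ with $K$ large. Translating $T$, we
    may assume that $\min \phi(T) = 0$; let $L = \max \phi(T)$. We can take
    $g = f \circ \phi$, provided that $f : \Z \to \{0, \dotsc, t-1\}$ satisfies
    \[
        \sum_{u \in T} f(j - \phi(u)) \equiv 1 \pmod{t}
        \qquad \text{for every } j \in \Z.
    \]
    The $j$-th congruence involves only $f(j-L), \dotsc, f(j)$, and each of
    $f(j-L)$ and $f(j)$ appears in it exactly once. So set
    $f(-L) = \dotsb = f(-1) = 0$, solve for $f(j)$ when $j = 0, 1, 2, \dotsc$ in
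    turn, and solve for $f(j-L)$ when $j = -1, -2, \dotsc$ in turn.
\end{proof}

The excess is a multiple of $t$, and the translates of $T$ cover each point of
$\Z^n$ exactly $t$ times. We can therefore cancel the excess using the second
factor $\Z^n$.

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
    With $g$ as above, write $\sum_{u \in T} g(x-u) = 1 + t\,h(x)$, so that
    $h(x)$ is a non-negative integer. For every $(x,y) \in \Z^n \times \Z^n$,
    take
    \begin{itemize}
        \item $g(x)$ \emph{positive pieces}, each equal to
            $(T+x) \times \{y\}$, and
        \item $h(x)$ \emph{negative pieces}, each equal to
            $\{x\} \times (T+y)$.
    \end{itemize}
    A point $(x,y)$ then lies in exactly $1 + t\,h(x)$ positive pieces and
    exactly $t\,h(x)$ negative pieces.

    Both of these numbers are less than $t^2$, since $g \le t-1$. Hence each
    piece meets fewer than $t^3$ pieces of its own sign. There are countably
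    many pieces, so we can colour them greedily, with $t^3$ colours for the
    positive pieces and $t^3$ further colours for the negative ones, so that
    pieces of the same colour are disjoint. Let $P_i$ be the union of the pieces
    of colour $i$, and let $\eps_i$ be the sign to which that colour belongs.
    For each point $(x,y)$, the signs of the sets $P_i$ that contain it add up
    to $(1 + t\,h(x)) - t\,h(x) = 1$.
\end{proof}

\subsection{Proof of the main theorem}
\label{subsec:proof}

\begin{thmagain}
    For every tile $T \subset \Z^n$ there is a $d$ such that $T$ tiles $\Z^d$.
\end{thmagain}

\begin{proof}
    The case $|T| = 1$ is trivial. Otherwise, let $S = \Z^n \times \Z^n$ and
    take the signed partition $P_1, \dotsc, P_m$ of $S$ from
    Lemma~\ref{lem:signed}. By Lemma~\ref{lem:power}, some power
    $S^p = \Z^{2np}$ has a partition into copies of the $P_i$. Each of these
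    copies is a disjoint union of sets isometric to $T$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

The copies of $T$ in our tiling are obtained by translating and permuting
coordinates only, as in \cite{GLTan}. Keeping track of the dimension gives the
following bound, in which the diameter of $T$ plays no part.

\begin{thmprimed}
    A tile $T \subset \Z^n$ of size $t \ge 2$ tiles $\Z^d$ for every
    $d \ge 4n\, t^{60 \log_2 t}$.
\end{thmprimed}

\begin{proof}
    Here $m = 2t^3 \le t^4$ and $r = \lceil \log_2 m \rceil \le 5 \log_2 t$. The
    proof of Lemma~\ref{lem:power} tiles $S^p = \Z^{2np}$ with
    \[
        p = 1 + m^3 + \dotsb + m^{3r} \le 2m^{3r} \le 2\, t^{60 \log_2 t}.
    \]
    Stacking this tiling deals with all higher dimensions.
\end{proof}

If $T \subset \{1, \dotsc, k\}^n$ then $t \le k^n$, and so
Theorem~\ref{thm:main}$'$ implies the bound
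$\lceil \exp(100 (n \log k)^2) \rceil$ stated in \cite{GLTan}.

Lemma~\ref{lem:power} also contains the product theorem of Gruslys, Leader and
Tomon \cite[Theorem~5]{GLTomon}. That theorem concerns a family $\F$ of subsets
of a finite set $S$, a list $(Q_j)$ of members of $\F$ covering every point
exactly $q \ge 1$ times, and a list $(R_i)$ of members of $\F$ covering each
point $x$ exactly $1 + q\,h(x)$ times, where $h(x)$ is a non-negative integer.
It asserts that some power of $S$ is $\F$-tilable. To deduce it, take the sets
$R_i \times S$ with positive sign, and each set $\{x\} \times Q_j$ a total of
$h(x)$ times with negative sign. This is a signed partition of $S^2$ into
$\F$-tilable sets, so Lemma~\ref{lem:power} applies.

Let $d(t)$ be the least $d$ such that every tile in $\Z$ of size at most $t$
tiles $\Z^d$. Theorem~\ref{thm:main}$'$ gives $d(t) \le t^{O(\log t)}$, while
the examples in \cite[Section~4]{GLTan} show that $d(t)$ grows at least
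linearly.

\begin{qn}
    Is $d(t)$ bounded by a polynomial in $t$?
\end{qn}

Cambie \cite{Cambie} asked whether the dimension needed for a tile
$T \subset \Z$ can be bounded in terms of the number of intervals that make up
$T$. By Lemma~\ref{lem:power} and its proof, this would follow from a positive
answer to the next question.

\begin{qn}
    Let $T \subset \Z$ be a union of $\ell$ finite intervals. Must some $\Z^e$
    have a signed partition into $m$ sets, each a disjoint union of sets
    isometric to $T$, with $e$ and $m$ bounded in terms of $\ell$?
\end{qn}

\begin{thebibliography}{9}

\bibitem{Cambie}
S.~Cambie,
\emph{Punctured intervals tile $\Z^3$},
Mathematika \textbf{67} (2021), 489--497.

\bibitem{ConwayLagarias}
J.~H.~Conway and J.~C.~Lagarias,
\emph{Tiling with polyominoes and combinatorial group theory},
J. Combin. Theory Ser. A \textbf{53} (1990), 183--208.

\bibitem{GLTan}
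V.~Gruslys, I.~Leader and T.~S.~Tan,
\emph{Tiling with arbitrary tiles},
Proc. Lond. Math. Soc. (3) \textbf{112} (2016), 1019--1039; arXiv:1505.03697.

\bibitem{GLTomon}
V.~Gruslys, I.~Leader and I.~Tomon,
\emph{Partitioning the Boolean lattice into copies of a poset},
J. Combin. Theory Ser. A \textbf{161} (2019), 81--98; arXiv:1609.02520.

\bibitem{Honsberger}
R.~Honsberger,
\emph{Mathematical Gems I},
Mathematical Association of America, 1973.

\bibitem{Metrebian}
H.~Metrebian,
\emph{Tiling with punctured intervals},
Mathematika \textbf{65} (2019), 181--189.

\end{thebibliography}

\end{document}
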